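# Parametrized filtered and sifted colimits over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah characterized filtered and sifted T-∞-categories, and identified the corresponding cocompletions, when T is orbital. We find the exact hypothesis on T for each of these theorems, and give a form of the characterizations valid for every T. The filtered theorems extend to all compact Lie groups. The sifted theorems characterize orbitality up to idempotent completion. The main new ingredient is a rigidity theorem: a weakly contractible ∞-category whose colimits commute in spaces with a single non-absolute connected limit is filtered. As a consequence, we determine which colimits commute with any given countable limit in spaces.

## 1. Introduction

### 1.1 Setting

"Category" means ∞-category, and indexing categories are small. We write 𝒮 for spaces, P(D) for presheaves, y for the Yoneda embedding, hJ for the homotopy category and |J| for the classifying space.

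Throughout, κ is an infinite regular cardinal or the symbol Σ, ordered by Σ < ω < ω₁ < ⋯. A *Σ-small colimit* is a finite coproduct, *Σ-filtered* means sifted, and Ind_Σ = P_Σ. A presheaf W is *κ-compact* if Map(W,−) preserves κ-filtered colimits. Equivalently, W is a retract of a κ-small colimit of representables [HTT, 5.3.4.17, 5.5.8.25]. This property is unchanged when W is viewed in a slice.

A T-category is a functor C: Tᵒᵖ → Cat, with fibres C_t and restrictions α\*. For regular κ, let Sm_t be the class of T_{/t}-categories generated under κ-small colimits by the Δⁿ×y(α), for α: s→t. For κ = Σ, let Sm_t consist of the finite coproducts of the y(α). For a T_{/t}-category K, write

$$\delta_K:C_t\to C^K:=\mathrm{Fun}_{T_{/t}}(K,C|_t)$$

for the diagonal.

For a T-category J, let L be the J-colimit T-functor with values in T-spaces. Let θ_K: L lim_K → lim_K L be the comparison map, which takes values in P(T_{/t}). Consider the following conditions, imposed for all t and all K ∈ Sm_t.

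1. (For regular κ.) Every p ∈ J^K admits a cocone p → δ_K(j).
2. Every J_t is κ-filtered and every restriction functor is cofinal.
3. θ_K is an equivalence.
4. δ_{β\*K} is cofinal for every β: s→t.

Call C *κ-cocomplete* if every p ∈ C^K, with K ∈ Sm_t, has a universal cocone that stays universal after every restriction. For such C, consider two full T-subcategories of the T-presheaves on C:

- Ind^κ_T(C), the fibrewise Ind_κ-completion;
- Lex^κ_T(C), the presheaves that preserve Sm-indexed limits over every slice.

### 1.2 Previous results

Assume T is orbital. Shah [S, Theorems C and D] proves that (1)–(4) are equivalent, omitting (1) for κ = Σ. In [S, Theorem E] he proves that, for small κ-cocomplete C:

- Ind^κ_T(C) = Lex^κ_T(C);
- this T-category is T-cocomplete;
- T-cocontinuous functors from it to a T-cocomplete target correspond to functors on C preserving Sm-indexed colimits.

He notes that (1)⇒(2) does not need orbitality.

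Martini and Wolf [MW] prove the analogue of (3)⇔(4) in any ∞-topos ℬ for two classes of diagrams. One is the class of κ-small ℬ-categories, for κ "ℬ-regular" and in particular uncountable. The other is the class of locally constant finite categories, which does not contain the orbits. They also prove presentability of the internal analogues of Lex.

For T = ∗, the basic result is [HTT, 5.3.3.3]: J is κ-filtered if and only if its colimits commute with *all* κ-small limits. Rezk [R] and Sattler–Wärn [SW] treat other particular classes of limits, including pullbacks.

In **Set**, Foltz showed that commuting with a non-absolute connected limit forces spans in J to have cocones [BJLS, Lemma 2.2]. Adámek, Koubek and Velebil [AKV] treated infinite products. Bjerrum, Johnstone, Leinster and Sawin [BJLS] found infinitely many exotic commutation classes in **Set**, and suspected that a classification there would be very hard.

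### 1.3 New results

Call T *κ-coherent* if y(a)×_{y(c)}y(t) is κ-compact for every cospan a→c←t.

**Theorem 1 (the exact hypothesis).** For every small T and every κ, the following are equivalent.

- (a) T is κ-coherent.
- (b) (2) implies (3) for every J.
- (c) (2) implies (4) for every J.
- (d) Ind^κ_T(C) = Lex^κ_T(C) for every small κ-cocomplete C.
- (e) Ind^κ_T(C) is T-cocomplete for every such C.

When they hold, so do all the conclusions of [S, Theorems C, D, E] for this κ. For κ = Σ they are also equivalent to each of the following.

- (f) (4) implies (3) for every J; that is, T-sifted colimits commute with finite T-products.
- (g) The idempotent completion of T is orbital.

The *rank* of a category K is the least κ such that lim_K: Fun(K,𝒮) → 𝒮 preserves κ-filtered colimits. A connected noncontractible finite complex has rank ω. The space BC_p, the discrete set ℕ and the tower ωᵒᵖ have rank ω₁.

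**Theorem 2 (arbitrary base).** For every small T, condition (2) is equivalent to (1), when κ is regular, and to each of the following.

- (3°) θ_K is an equivalence at id_t, for all t and K ∈ Sm_t.
- (4°) δ_K is cofinal, for all t and K ∈ Sm_t.

If κ is ω or ω₁, fix **any one** category K₀ of rank κ. Then it suffices to test (3°) on ∅, on the y(α), and on the constant T_{/t}-category K₀.

The last assertion and (f) rest on the following theorem, which to my knowledge is new even without parameters.

**Theorem 3 (rigidity).** Let J be weakly contractible, let W ∈ P(D), and suppose that Map(W,−) preserves J-colimits.

- (i) If W is not Σ-compact, then J is filtered.
- (ii) If W is ω₁-compact but not ω-compact, then J is ω₁-filtered.

The analogue in **Set** is false: BC₂-colimits of sets commute with terminal objects and with BC₃-limits [BJLS].

Call K *absolute* if id_K admits a cone. Then lim_K is a retract of an evaluation functor and commutes with all colimits.

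**Corollary 4 (classification).** Let J and K be nonempty. Suppose K is non-absolute of rank κ ≤ ω₁; this rank bound holds for every countable K.

- If K is disconnected, J-colimits commute with K-limits in 𝒮 if and only if J is κ-filtered.
- If K is connected, they commute if and only if |J| → Map(|K|,|J|) is an equivalence and every fibre of J → |J| is κ-filtered.

**Corollary 5 (compact Lie groups).** Let T be the orbit ∞-category of a compact Lie group G. Shah's theorems hold for every regular κ, and they hold for κ = Σ exactly when G is finite.

If the identity component of G is central, then J-colimits commute with finite G-products if and only if all restrictions are cofinal, J_{G/H} is sifted for H of finite index, and J_{G/H} is filtered for all other H.

The sufficiency of coherence follows Shah's strategy of decomposing diagrams. The converses and Theorem 3 need different arguments.

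## 2. Proof of the rigidity theorem

In this section J is weakly contractible, L = colim_J, and h^j = Map(j,−). A functor B: J → 𝒮 is *L-trivial* if LB ≃ ∗. Examples are the h^j and the terminal functor. A statement about data at j holds *eventually* if it holds after applying some arrow j→k. We do not distinguish a space from the corresponding constant diagram.

### 2.1 Reductions

For F over W, the space of sections of F is the fibre of Map(W,F) → Map(W,W) over the identity. Colimits of spaces are universal, so this functor preserves J-colimits. Replacing D by D_{/W}, we may assume W = 1.

Put Γ = Map(1,−). Using diagrams that are terminal on the other components, we see that the limit over each component of D preserves J-colimits. If D has infinitely many components, the countable product functor is a retract of Γ applied to componentwise constant diagrams. If D has finitely many components and each has a representable with a global section, then 1 is Σ-compact.

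For (i) it therefore suffices to treat two cases.

- **Connected case.** D is connected, no representable has a global section, and Γ preserves J-colimits.
- **Product case.** L preserves countable products.

In both cases we prove the following properties.

- **(A)** Every nonempty subfunctor of an L-trivial functor is L-trivial.
- **(B)** If U→Z is a map of L-trivial functors, any two points in a fibre of U(j)→Z(j) eventually lie in the same component of the fibre.

### 2.2 (A) and (B) imply that J is filtered

By (A), two nonempty subfunctors of h^j meet, since otherwise their union would have disconnected colimit. Thus spans in J have cocones. Having a common image is therefore a transitive relation, which gives:

**(E)** For any B: J → 𝒮, points b ∈ B(j) and b′ ∈ B(j′) agree in π₀LB if and only if they agree in π₀B(k) under some j→k←j′.

**Lemma 2.1.** Assume (A) and that hJ is filtered. Then H_n(LX) = colim_{hJ} H_n(X(j)) for every X: J → 𝒮.

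*Proof.* Write λ for the exact functor colim_{hJ} on diagrams of abelian groups. Write L also for the colimit in the derived category of ℤ. We show by induction on n that λA = 0 implies H_n(LA) = 0. For n = 0 this is clear.

For a ∈ A(j), let R_a ⊂ h^j be the nonempty subfunctor of arrows killing a. Put

$$Q=\bigoplus_{j,a}\mathrm{cofib}(\mathbb Z[R_a]\to\mathbb Z[h^j]).$$

By (A), LQ = 0. Every point of h^j eventually enters R_a, so λH_qQ = 0 for all q. The evident map Q→A is surjective on H₀. Its fibre Q′ is therefore connective, with λH_qQ′ = 0. The spectral sequence H_p(LH_qQ′) ⇒ H_{p+q}(LQ′) and induction give H_n(LA) = H_{n−1}(LQ′) = 0.

For general A, the kernel and cokernel of A→λA are killed by λ. As J is weakly contractible, LA ≃ λA. The spectral sequence for ℤ[X] now collapses. ∎

**Proposition 2.2.** If (A) and (B) hold, then J is filtered.

*Proof.* By (E), any two objects map to a common object. Applying (B) to h^j→∗ coequalizes parallel arrows. So hJ is filtered. Fix Z = h^{j₀}. By Lemma 2.1, every reduced homology class of Z eventually dies.

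Commutators in π₁ also eventually die. Let γ,γ′ ∈ π₁(Z(j),z). Apply (B) to the map h^j→Z classifying z, and to the points (id, const) and (id, γ) of its fibre. For some f: j→k, the loop fγ then comes from π₁(Map(j,k),f). The action Map(j,k)×Z(j) → Z(k) shows that fγ commutes with fγ′.

We claim that every map from a finite complex X to Z(j) eventually factors through an n-connected finite complex. For n = 0 this follows from (B). Inductively, assume X is (n−1)-connected. The finitely generated group H_nX eventually dies in Z. So the map eventually factors through a finite complex X′ with H_nX → H_nX′ zero. By induction we may take X′ to be (n−1)-connected.

By Hurewicz, π_nX → π_nX′ is zero if n ≥ 2, and lands in the commutator subgroup if n = 1. In either case the finitely many generators of π_nX eventually die in Z. Attaching cells proves the claim.

Hence every map Sⁿ → Map(j₀,j) is eventually null. This is the criterion for filteredness in [HTT, 5.3.1.1, 5.3.1.13]. ∎

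### 2.3 The connected case: property (A)

Call Y ∈ P(D) *sectionless* if ΓY = ∅. Any object mapping to a sectionless object is sectionless. Since D is connected, Γ preserves coproducts.

The sectionless objects thus contain the representables and are closed under coproducts. If they were closed under pushouts, they would be closed under all colimits and would include 1. So there is a pushout

$$Y=Y_1\sqcup_{Y_0}Y_2\quad\text{with }Y_0,Y_1,Y_2\text{ sectionless and }\Gamma Y\ne\emptyset .$$

Let A ⊂ B be a nonempty subfunctor of an L-trivial functor. Put M = LA and choose a base point of M.

Suppose given a sectionless Q and a map M×Q → E in P(D). We claim that

$$E\to E':=E\sqcup_{M\times Q}Q$$

is a Γ-equivalence. Adapting Foltz's construction, put

$$F(k)=E\sqcup_{A(k)\times Q}(B(k)\times Q)\simeq E\sqcup\big((B(k)\setminus A(k))\times Q\big).$$

Then ΓE ≃ ΓF(k) for all k, and LF = E′. Since Γ commutes with L, the claim follows.

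For pointed E, let G(E) = Map_∗(M,E), formed pointwise. Apply the claim to the adjoint of a map Q → G(E). The composite Q → G(E′) then factors through the constant pointed maps, which form a terminal object. Thus:

(†) Any map from a sectionless object to G(E) becomes null after some Γ-equivalence E→E′.

Start with E₀ = M and the map Y → 1 → G(E₀) given by id_M. Use (†) to make it null on Y₁⊔Y₂ in G(E₁). It then factors through Σ(Y₀₊), and so is given by a based loop in Map(Y₀,G(E₁)).

Apply (†) to the underlying map S¹×Y₀ → G(E₁). A based loop that is freely null is null, so Y → G(E₂) is null. Since Y has a section, the map M→E₂ in P(D) is null.

Hence the map of spaces M → ΓE₀ ≃ ΓE₂ is null. But M → ΓE₀ has a retraction, given by evaluation at any object of D. So M is contractible, proving (A).

### 2.4 The connected case: property (B)

Let Z be L-trivial, and let I be its category of elements. It is weakly contractible.

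**Lemma 2.3.** Let F: I → P(D).

- (I) If F takes values in pointed objects and s ∈ ΓF(x) becomes null in Γ colim F, then s is eventually null.
- (II) If colim F has a section, then some F(x) has a section.

*Proof.* Let F̃ be the left Kan extension of F to J. It has the same colimit as F, and F̃(k) → Z(k) has fibres F(k,z).

For (II), commutation gives a section of some F̃(k). The functor k ↦ ΓZ(k) is L-trivial. By (E), the image of our section in ΓZ(k) is eventually homotopic to a constant section z. This gives a section of a fibre.

For (I), let ζ: Z→F̃ be the base point section. By commutation and (E), s is eventually homotopic in ΓF̃(k) to a point in the image of ζ. Projecting to ΓZ(k) shows that it is homotopic to ζ(z), where z is the point over which s lies. The fibre sequence

$$\Gamma F(k,z)\to\Gamma\tilde F(k)\to\Gamma Z(k)$$

is split, so its first map has trivial kernel on π₀. ∎

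Regard U→Z as a functor U: I → 𝒮 with contractible colimit. Suppose (B) fails. Then there are u,u′ ∈ U(x) that stay in different components under every arrow x→x′.

For A: Dᵒᵖ → Ab, put Hⁱ(D;A) = π₀ΓK(A,i). Let m ∈ {0,1,…,∞} be the supremum of the degrees in which some such group is nonzero. We derive a contradiction for each value of m.

**Case m = ∞.** We first find a non-null section of a suspension, using the universal phantom map (compare [GM]).

Let W₀ be the coproduct of the representables. Obtain W_n from W_{n−1} by attaching a cell Dⁿ×y(d) along every map Sⁿ⁻¹×y(d) → W_{n−1}. Then colim W_n = 1, and Hⁱ(W_n;A) = 0 for i > n. With V = ∐W_n, the mapping telescope gives a cofibre sequence

$$V_+\to S^0\xrightarrow{\ \sigma\ }S:=\Sigma(V_+).$$

Suppose σ were null. Then ⊕ℤ[W_n] → ℤ would split in the category of presheaves of complexes. The induced map ℤ → ⊕_nℤ is an element of H⁰(D;⊕ℤ) = ⊕ℤ, so it is supported on n ≤ N for some N. Then ⊕_{n≤N}ℤ[W_n] → ℤ also splits, giving m ≤ N. So σ is not null.

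Put F = S∧U₊, so that colim F = S. The points u,u′ give maps i_u,i_{u′}: S → F(x). Using the cogroup structure of S, form the section (i_u − i_{u′})σ. It is null in the colimit, hence in some F(x′) by (I). The characteristic function of the component of u gives a map F(x′) → S that carries this section to σ. This is a contradiction.

**Case 1 ≤ m < ∞.** Choose 0 ≠ σ ∈ H^m(D;A), and put F = K(A⊗ℤ[π₀U], m).

Pointwise, colim F is (m−1)-connected. Its π_m is the colimit of A⊗ℤ[π₀U], taken in groups if m = 1 and in abelian groups otherwise. This group is generated by copies of A, which are all identified because colim π₀U = ∗. Thus summation colim F → K(A,m) is an isomorphism on π_m, and its fibre Φ is pointwise m-connected.

The space ΓΦ is connected. Indeed, it is the limit of the tower Γτ_{≤i}Φ, whose successive fibres ΓK(π_iΦ,i), for i > m, are connected.

The section σ⊗(u−u′) of F(x) has zero sum. Its image in colim F therefore lifts to Φ and is null. By (I), it is eventually null. Taking the coefficient of u gives σ = 0, a contradiction.

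**Case m = 0.** Now H⁰(D;−) is exact. Laudal's theorem [La] says that if lim: Ab^X → Ab is exact for a connected small ordinary category X, then id_X admits a cone. For X = hDᵒᵖ, this gives a global element of some π₀y(d₀). Its preimage E ⊂ y(d₀) is pointwise connected (in particular nonempty) and sectionless.

We use two observations.

*(α) If E→E′ has abelian image on every fundamental group, then E′ has a section.*

Factor the map as E→E″→E′, where the first map has connected fibres and the second has discrete fibres. Then E″ is pointwise connected with abelian fundamental groups. The successive Postnikov obstructions to a section of E″ lie in the groups H^{i+1}(D;π_i), for i ≥ 1, and these vanish.

*(β) If E′ is pointwise connected and E→E′ is pointwise π₁-injective, then E′ is sectionless.*

Suppose E′ has a section, and choose a map y(d₀)→E. As E′(d₀) is connected, y(d₀)→E→E′ factors through that section. By injectivity, E ⊂ y(d₀) → E is trivial on fundamental groups. So E has a section by (α), which is false.

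Let V = Map_I(x,−), mapping to U×U by (u,u′). For a pointed connected space X, define a diagram on I by

$$N_X=(X\wedge U_+)\sqcup_{(X\vee X)\wedge V_+}\big((X\times X)\wedge V_+\big).$$

The two wedge summands are attached using u and u′. The colimit of N_X is X ⊔_{X∨X} (X×X), in which π₁X has abelian image.

Choose a base point in each E(d). Using the tautological maps E(d)×y(d) → E, define F: I → P(D) by

$$F=(E\times U)\ \sqcup_{\coprod_d E(d)\times U\times y(d)}\ \coprod_d N_{E(d)}\times y(d).$$

At d, the map E → colim F factors through colim N_{E(d)}. By (α), colim F has a section. By (II), so does some F(x′).

If U(x′) is empty, then F(x′) = ∐y(d), which is sectionless. Otherwise F(x′) is pointwise connected, because at d the space N_{E(d)}(x′)×{id} joins all the copies of E(d). We show that each copy of E is pointwise π₁-injective in F(x′). This contradicts (β).

Put R = π₀U(x′). Since u and u′ never meet, V(x′) → R×R avoids the diagonal. Hence N_X(x′) maps to the weak product X^{⊕R}, compatibly with the coordinate inclusions.

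Fix e ∈ D. It follows that F(x′)(e) maps to a graph of spaces with

- a vertex space E(e) for each r ∈ R;
- a vertex space E(d)^{⊕R}×Q for each d and each component Q of Map(e,d);
- an edge space E(d)×Q for each triple (r,d,Q).

Let G = π₁E(e). For fixed (d,Q), let G₁,G₂ ⊂ G be the images of π₁E(d) and π₁Q. They commute, so G₀ = G₁∩G₂ is central in both. Form the central product

$$\hat G=\big(G_1^{\oplus R}\times G_2\big)\big/\ker\big(G_0^{\oplus R}\times G_0\xrightarrow{\rm mult}G_0\big).$$

For each r, the r-th coordinate embeds the subgroup G₁G₂ of G into Ĝ.

By van Kampen, the fundamental group of our graph of spaces maps to that of a graph of groups with vertex groups G and Ĝ and edge groups G₁G₂. All its edge maps are injective, so its vertex groups embed in its fundamental group [Se, I.5]. In particular each copy of G injects into π₁F(x′)(e), as required.

This proves (B). By Proposition 2.2, J is filtered in the connected case.

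### 2.5 The product case

**Property (A).** Let A ⊂ B and M = LA be as in §2.3. For i ≥ 1 and S ⊂ {1,…,i}, put

$$F_{i,S}=M^i\sqcup_{\coprod_{l\in S}A\times M^{i-1}}\coprod_{l\in S}B\times M^{i-1}.$$

The l-th attaching map inserts A→M as the l-th coordinate. Write F_i when S is the full set.

Each point of F_i lies in a subfunctor F_{i,S} with |S| ≤ 1. So ∏F_i is the directed union of the ∏F_{i,S_i} with sup|S_i| < ∞. Applying L gives

$$\operatorname*{colim}_{\sup|S_i|<\infty}\ \prod_i LF_{i,S_i}\simeq\prod_i LF_i .$$

Let γ: Sⁿ→M, with n ≥ 0. The map (γ,…,γ): Sⁿ → Mⁱ becomes null in LF_i, since there each coordinate in turn can be made constant. By compactness of Sⁿ, these maps are already null in the LF_{i,S_i} for some bounded sequence (S_i).

For large i there is an l ∉ S_i. The l-th projection extends to LF_{i,S_i} → M, so γ is null. Thus M is contractible.

**Property (B).** For L-trivial U, the functor U×U is L-trivial. Applying (E) to (u,u′) and (u,u) shows that any u,u′ ∈ U(j) eventually meet. So hJ is filtered, and Lemma 2.1 applies.

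Now let u,u′ lie in the fibre of U(j)→Z(j) over z. Put X = Z ⊔_U (U×S¹), so that LX = S¹. The points u,u′ give loops a,b in X(j), both mapping to the generator. Put w = a³b⁻¹a⁻¹b⁻¹.

The loop (wⁱ)_{i∈ℕ} in X(j)^ℕ is null in L(X^ℕ) = (S¹)^ℕ. By Lemma 2.1 it is null-homologous in some X(k)^ℕ. Hence the elements wⁱ ∈ π₁X(k) have bounded commutator length.

Let R be the set of components of the fibre of U(k)→Z(k) over the image of z. The split fibration X(k)→Z(k) gives

$$\pi_1X(k)=\mathrm{Free}(R)\rtimes\pi_1Z(k),$$

where π₁Z(k) permutes R. On Free(R), use Rolli's quasimorphism [Ro]:

$$\varphi(x_1^{n_1}\cdots x_r^{n_r})=\sum_l \operatorname{sgn}(n_l)\qquad(x_l\ne x_{l+1}).$$

It satisfies |φ(gh)−φ(g)−φ(h)| ≤ 3 and is invariant under permutations of R. It therefore extends to a quasimorphism of the semidirect product, by ignoring the second factor. So it is bounded on elements of bounded commutator length.

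If u ≠ u′ in R, then φ(wⁱ) = −2i is unbounded. Thus u = u′ in R. This proves (B), and completes the proof of Theorem 3(i).

### 2.6 Proof of Theorem 3(ii)

By (i), J is filtered. It suffices to show that L preserves countable products, since these and finite limits generate the countable limits. If D has infinitely many components, this was shown in §2.1.

Otherwise, passing to a component, we are in the connected case with 1 being ω₁-compact but not compact. Then 1 is a retract of a sequential colimit of compact objects W_n, and each W_n is sectionless.

Suppose h^j = R₀ ⊃ R₁ ⊃ ⋯ are nonempty subfunctors with empty intersection. Define ν: J_{j/} → ω by ν(x) = max{n : x ∈ R_n}. It is cofinal by (A). The diagram x ↦ W_{ν(x)} then contradicts Lemma 2.3(II). Hence every countable family of nonempty subfunctors of h^j has nonempty intersection.

Now consider L∏X_i → ∏LX_i. A given component or homotopy class of LX_i is represented on a nonempty subfunctor of h^j. A class in X_i(j) that dies in LX_i dies on a nonempty subfunctor of h^j, and likewise for identifying two components. Intersecting over i shows that the map is bijective on components and on all homotopy groups. ∎

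### 2.7 Proof of Corollary 4

Commutation for the terminal diagram says that |J| ≃ Map(|K|,|J|).

If K is disconnected, the diagonal |J| → |J|×|J| is a retract of this map. So |J| is contractible. Theorem 3 applies if κ > Σ. If κ = Σ, binary products are a retract of K-limits, so J is sifted. The converse is the definition of rank.

Let K be connected, and assume |J| ≃ Map(|K|,|J|). For x ∈ |J|, the fibre J_x is weakly contractible. The interchange map for J lies over this equivalence, and its fibre over x is the interchange map for J_x. This proves sufficiency.

Conversely, π: J_x→J is a left fibration whose fibres are path spaces Q of |J|, and these satisfy Q ≃ Map(|K|,Q). Therefore π_! commutes with lim_K. So if J-colimits commute with K-limits, then J_x-colimits do too, and Theorem 3 applies. ∎

## 3. Proof of Theorem 2

For p ∈ C^K, put h^p = Map(p,δ_K(−)): C_t → 𝒮. A universal cocone is a corepresentation of h^p. By [HTT, 4.1.3.1], δ_K is cofinal exactly when every h^p has contractible colimit. Since K ↦ C^K sends colimits to limits,

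$$h^p=\lim_i h^{p|K_i}\ \text{ if }K=\operatorname{colim}K_i,\qquad h^p=\mathrm{Map}(p(n),\alpha^*(-))\ \text{ if }K=\Delta^n\times y(\alpha).\tag{3.1}$$

If r: K→K′ is a retraction and p ∈ C^{K′}, then h^p is naturally a retract of h^{pr}.

**Lemma 3.1** (compare [S, Theorem 8.6]). Let f: C→C′ be a T-functor. Suppose the fibres of C and C′ have κ-small colimits, that f preserves them, and that all restrictions have left adjoints α_!.

Then every diagram indexed by K ∈ Sm_t has a universal cocone. The map colim_K fp → f colim_K p is an iterated κ-small colimit of maps α_!fx → fα_!x. If the latter are equivalences, f also preserves all universal cocones indexed by retracts of such K. The dual statements hold for limits.

*Proof.* Induct on the construction of K, using (3.1). A κ-small limit of corepresentables is corepresented by the corresponding colimit. For a retract, the comparison (f_t)_!h^p → h^{fp} is a retract of the comparison for pr. ∎

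For α: a→c and β: t→c, put W = y(a)×_{y(c)}y(t). By the pointwise formulas for Kan extensions, the value of θ_{y(α)} at β is

$$\operatorname*{colim}_{j\in J_t}\ \lim_{s\to W}F(s\to a,\ j|_s)\longrightarrow\lim_{s\to W}\ \operatorname*{colim}_{j'\in J_s}F(s\to a,\ j').\tag{3.2}$$

Here F is any space-valued functor on the total category of J|_a. For β = id, the map is

$$\operatorname*{colim}_{J_c}F\alpha^*\to\operatorname*{colim}_{J_a}F.\tag{3.3}$$

Every functor on J_a arises from such an F, by Kan extension along the fully faithful inclusion of this fibre.

**(2)⇔(3°).** By (3.3), condition (3°) for y(α) says that α\* is cofinal. For constant K, it says that J_t-colimits commute with K-limits. Thus (3°) implies (2).

Conversely, (2) implies that L preserves fibrewise κ-small limits. By Lemma 3.1, θ_K is then an iterated limit of maps θ_{y(α)}. Evaluating at id_t gives (3°).

**(2)⇒(4°).** Since J_t-colimits commute with κ-small limits, (3.1) shows that the K with δ_K cofinal are closed under κ-small colimits. They are also closed under retracts. They contain the generators because the α\* are cofinal.

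**The converses.** For κ = Σ, condition (4°) for ∅, y(id)⊔y(id) and y(α) is exactly (2). For regular κ, clearly (4°) implies (1).

Assume (1). Constant K show that J_t is κ-filtered. Given α: s→t and x ∈ J_s, a κ-small diagram I → (x↓α\*) gives a diagram in J indexed by

$$(I^{\triangleleft}\times y(\alpha))\sqcup_{I\times y(\alpha)}I\ \in\ \mathrm{Sm}_t .$$

A cocone on the latter is a cocone on the former. So x↓α\* is filtered, and α\* is cofinal.

**One test shape.** Testing on ∅ makes J_t weakly contractible. Testing on K₀ then makes it κ-filtered, by Theorem 3. Testing on the y(α) makes the restrictions cofinal. ∎

## 4. Proof of Theorem 1

We keep the notation α, β, W of (3.2).

### 4.1 Sufficiency

Assume T is κ-coherent. Then W, viewed over t, is a retract of an object of Sm_t.

**(b).** Under (2), cofinality identifies (3.2) with the interchange map for J_t-colimits and limits over (T_{/W})ᵒᵖ. It is an equivalence because W is κ-compact. Lemma 3.1 gives (3).

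**(c).** The functor β\* preserves colimits and sends generators to retracts of objects of Sm_t. The closure properties in the proof of (2)⇒(4°) give (4).

Together with Theorem 2, this proves that (1)–(4) are equivalent.

**(d).** Let X ∈ Lex^κ_T(C)_t, with components X_s ∈ P(C_s) for γ: s→t. Preservation of constant limits gives X_t ∈ Ind_κ(C_t). Preservation of y(γ)-limits, evaluated at id_t, gives X_t(γ_!x) ≃ X_s(x). Since γ_! is left adjoint to γ\*, this says that X is left Kan extended from X_t. That is the definition of X ∈ Ind^κ_T(C)_t [S, Definitions 9.3 and 9.9].

Conversely, Lex^κ_T(C) contains the representables. By (b) for constant J, it is closed under fibrewise κ-filtered colimits. So it contains Ind^κ_T(C).

**(e).** Put Ĉ = Ind^κ_T(C). For any T, its fibres are cocomplete, and its restrictions are cocontinuous with left adjoints extending the α_! of C. The embedding ι: C→Ĉ preserves fibrewise κ-small colimits and commutes with the α_!.

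By [S, Theorem 8.6], which holds for any T, such a T-category is T-cocomplete provided its universal y(α)-cocones are stable under restriction. So we must show that

$$\operatorname{colim}_W(x|_W)\to\beta^*\alpha_!x$$

is an equivalence for x ∈ Ĉ_a. Both sides preserve colimits in x, so we may take x ∈ C_a. The map is then an equivalence in C, by κ-cocompleteness. By Lemma 3.1, ι preserves this W-colimit. This proves (e).

**The universal property.** Let C′ be T-cocomplete. For any T, restriction identifies T-functors Ĉ→C′ that preserve fibrewise κ-filtered colimits with all T-functors C→C′. The inverse is T-left Kan extension [S, Variant 9.8].

Such a functor is T-cocontinuous exactly when it is fibrewise cocontinuous and commutes with the α_! [S, Theorem 8.6]. The first condition means that its restriction to C preserves fibrewise κ-small colimits [HTT, 5.5.1.9, 5.5.8.15]. The second can be checked on C. By Lemma 3.1, these together say that the restriction preserves Sm-indexed colimits. The same argument applies over every slice of T.

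### 4.2 Necessity

**(b)⇒(a).** For a constant T-category J, condition (3) for y(α), evaluated at β, says:

(‡) Map_{/y(a)}(W,−) preserves J-colimits.

Every constant κ-filtered J satisfies (2). Hence W is κ-compact.

**(c)⇒(a).** Write W = colim_{i∈I} X_i in P(T), with I κ-filtered and each X_i κ-compact. Choose a small full T-subcategory C of T-spaces containing the terminal objects and all X_i|_s.

Factor each functor I → C_s, naturally in s, as a cofinal functor I→J_s followed by a right fibration J_s→C_s. Then J_s is κ-filtered. Its restrictions are cofinal by cancellation, so J satisfies (2).

The fibre of J_s→C_s over Z is colim_i Map_{P(T)}(Z,X_i). There is therefore a natural functor

$$q:J_s\to P(T)_{/y(s)\times W}.$$

The fibre over the terminal object of C_s is W(s). These fibres define p ∈ J^W, where W is viewed over t.

By (4), p has a cocone, with vertex represented by some Z ∈ C_t and some map Z→X_i. Apply q. By descent, the cocone becomes a map W → W×_{y(t)}Z over W×W, with W embedded diagonally. Its second component factors id_W through Z, and hence through X_i. So W is κ-compact.

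**(d)⇒(a) and (e)⇒(a).** Let C be a small full T-subcategory of T-spaces that contains all κ-compact objects of the fibres and is closed under Sm-indexed colimits. Write W = colim X_i as a κ-filtered colimit of κ-compact objects of P(T_{/c}). Put X = colim ιX_i ∈ Ĉ_c. Note that β\*α_!1 = W in C_t.

Under (d), X sends the colimit α_!1 to a limit. Under (e), the universal y(α)-cocone with vertex ι(α_!1) stays universal after restriction along β. In either case X_t(W) → lim_{s→W} X_s(1) is an equivalence. This map is

$$\operatorname{colim}_i\mathrm{Map}_{/y(c)}(W,X_i)\to\mathrm{Map}_{/y(c)}(W,W).$$

So W is a retract of some X_i.

### 4.3 The case κ = Σ

We have already shown (a)⇒(f).

**(f)⇒(a).** For each of the pullbacks W, let |W| be its colimit over Tᵒᵖ. Choose a regular λ exceeding the number of components of every |W|. Let J₀ be the free completion of the poset b ← o → b′ under λ-small coproducts.

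This ordinary category has finite coproducts, so it is sifted. It is not filtered, because the given span has no cocone. It has colimits of group actions, obtained by passing to the orbits of the indexing set. Hence it has colimits indexed by every space with fewer than λ components.

Let J be the constant T-category on J₀. The diagonals in (4) have the form J₀ → Fun(Q,J₀), with Q a finite disjoint union of spaces |W|. They are right adjoints, hence cofinal.

By (f), statement (‡) holds for J₀. Since J₀ is weakly contractible and not filtered, Theorem 3 shows that W is Σ-compact.

**(a)⇔(g).** The Σ-compact presheaves are the finite coproducts of retracts of representables. They form the finite coproduct completion of the idempotent completion of T. This full subcategory contains the representables, so any pullback in it is a pullback of presheaves. Thus (g) says that it is closed under pullbacks in P(T). Pullbacks distribute over coproducts and respect retracts, so it suffices to test cospans of representables. That is (a). ∎

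## 5. Proof of Corollary 5

By Elmendorf's theorem, P(T) is the category of G-spaces. Maps of orbits are fibre bundles on fixed points, so

$$W=G/K\times_{G/H'}G/H$$

is computed by the strict pullback. This is a compact smooth G-manifold, hence a finite G-CW complex [I]. So T is κ-coherent for every regular κ.

If G is finite, T is orbital. If dim G > 0, the free G-space G×G has non-discrete homotopy orbits, so it is not Σ-compact. Theorem 1 gives the first assertion.

Now suppose the identity component of G is central.

**Sufficiency.** Consider (3.2) with t = G/H. If H has infinite index, then J_t is filtered and W is compact. If H has finite index, then J_t is sifted and W is a finite union of orbits. In both cases (3.2) is an equivalence, and Lemma 3.1 applies.

**Necessity.** By Theorem 2, the fibres are sifted and the restrictions are cofinal. Let H have infinite index. Put a = t = G/H, c = G/G, and N = Map(a,a) ≃ N_G(H)/H. This is a compact Lie group of positive dimension, so it has rank ω as a space.

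Given F: J_a → 𝒮, extend it by a point over the non-terminal objects of T_{/a}. This is possible because every endomorphism in T is invertible. Then (3.2) is the interchange map for the diagram (w,j) ↦ F(w\*j) on N×J_a.

If F takes values in spaces over N, both sides lie over Map(N,N). Taking fibres over the identity gives commutation for the diagram (w,j) ↦ F(w\*j)_w. Every diagram on N×J_a has this form, because (w,j) ↦ (w,w\*j) is an equivalence.

So J_a-colimits commute with N-limits, and J_a is filtered by Theorem 3. ∎

## References

- [AKV] J. Adámek, V. Koubek, J. Velebil, *A duality between infinitary varieties and algebraic theories*, Comment. Math. Univ. Carolin. 41 (2000).
- [BJLS] M. Bjerrum, P. Johnstone, T. Leinster, W. Sawin, *Notes on commutation of limits and colimits*, arXiv:1409.7860. Lemma 2.2 there is due to F. Foltz, *Sur la commutation des limites*, Diagrammes 5 (1981).
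- [GM] B. Gray, C. McGibbon, *Universal phantom maps*, Topology 32 (1993).
- [HTT] J. Lurie, *Higher Topos Theory*, Princeton, 2009.
- [I] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983).
- [La] O. A. Laudal, *Note on the projective limit on small categories*, Proc. Amer. Math. Soc. 33 (1972), 307–309.
- [MW] L. Martini, S. Wolf, *Presentability and topoi in internal higher category theory*, arXiv:2209.05103.
- [R] C. Rezk, *Generalizing accessible ∞-categories*, draft, 2021.
- [Ro] P. Rolli, *Quasi-morphisms on free groups*, preprint, 2009.
- [S] J. Shah, *Parametrized higher category theory II: Universal constructions*, arXiv:2109.11954.
- [Se] J.-P. Serre, *Trees*, Springer, 1980.
- [SW] C. Sattler, D. Wärn, note on confluent colimits and pullbacks, 2025, www.cse.chalmers.se/~sattler/docs/confluent/new-2025.txt.
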